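\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

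\title{Approximation of arbitrary order for Navier--Stokes flow\\ with multiple scales in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a periodically driven Navier--Stokes flow in two or three dimensions. Its domain changes slowly, at a rate of order $\eps$ that depends on the wall shear stress. Frei and Richter introduced a multiscale scheme for this problem that is built on time-periodic flows. For a scalar model equation they proved the error bound $\cO(\eps+\eps^2K^2+k^2+\tol)$, where $K$ and $k$ are the long and the short time step. We add a computable source term to the periodic problems and prove, for the full Navier--Stokes system and every order $N\le cK$, the bound $\cO\big((C\eps K)^N+k^2+2^N\tol\big)$. The only further contribution comes from the initial layer, and it decays exponentially with the number of periods that are resolved at the start. An accuracy $\delta$ thus requires $\cO(\log^2(1/\delta))$ periodic problems, uniformly in $\eps$. The data need not be small. We assume instead that the periodic flows are linearly stable, and we show that this assumption cannot be dropped.
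\end{abstract}

\section{Introduction}

An arterial plaque grows over months, but its growth rate is set by a flow that repeats every second. Frei and Richter~\cite{FR} describe this situation by the system
\begin{equation}\label{coupled}
 \operatorname{div}v=0,\quad \partial_tv+(v\cdot\nabla)v-\nu\Delta v+\nabla p=0\quad\text{in }\Omega(u(t)),\qquad u'=\eps R(u,v),
\end{equation}
where we have normalised the density to one. The inflow has period $1$, the concentration $u$ determines the shape of the domain, and $\eps\ll1$. Their reaction term is
\begin{equation}\label{reaction}
 R(u,v)=\frac{1}{(1+u)(1+|\sigma|^2)},\qquad
 \sigma=\frac{\nu}{\sigma_0}\int_{\Gamma}(I-nn^T)(\nabla v+\nabla v^T)n\,\mathrm do,
\end{equation}
with the wall $\Gamma$ and a constant $\sigma_0>0$. The domain changes appreciably only after about $\eps^{-1}$ periods, which is far too many to resolve.

The scheme of~\cite{FR} freezes the domain, computes the periodic flow with a short step $k$ up to a tolerance $\tol$, and uses the mean reaction to advance $u$ by a long step $K$. The main theorem of that paper is the estimate
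\begin{equation}\label{old}
 |u(T_n)-U_n|\le C\big(\eps+\eps^2K^2+k^2+\tol\big),\qquad T_n=\cO(\eps^{-1}).
\end{equation}
It has two limitations. It is proved for a model in which the flow is replaced by the scalar equation $v'+\lambda(u)v=f(t)$. It also contains a modelling error $\eps$, which no refinement of the steps reduces. We remove both limitations. Our scheme still solves only periodic flow problems on frozen domains.

The article is organised as follows. Section~\ref{sec:scales} fixes the setting, reviews earlier work and outlines the scheme. In Section~\ref{sec:eff} we construct an effective equation whose error is exponentially small in $1/\eps$. Section~\ref{sec:disc} treats the discretisation of both time scales and contains the main result, Theorem~\ref{thm:main}. Section~\ref{sec:ex} applies it to the channel of~\cite{FR} and examines the role of the assumptions. We close with the questions that remain open.

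\section{Time scales}\label{sec:scales}

\subsection{The coupled problem on a fixed domain}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Its boundary consists of a Dirichlet part $\Gamma_D$ of positive measure and an outflow part $\Gamma_{out}$, which may be empty. The slow variable ranges over an open set $\mathcal U\subset\R^m$, and $\Omega(u)=\chi_u(\Omega)$. We transport vector fields by the Piola transformation
\[
 \cP_uz=\big((\det\nabla\chi_u)^{-1}\nabla\chi_u\,z\big)\circ\chi_u^{-1},
\]
which preserves incompressibility. With $\T=\R/\mathbb Z$ and a given field $b(t)$, $t\in\T$, the boundary conditions are
\[
 v=\cP_ub(t)\ \text{ on }\chi_u(\Gamma_D),\qquad \nu\partial_nv-pn=0\ \text{ on }\Gamma_{out}.
\]
On a wall where $b=0$ we thus have $v=0$: the wall advances by deposition. Let $V$ be the space of divergence-free fields in $H^1(\Omega)$ that vanish on $\Gamma_D$, and let $H$ be its closure in $L^2(\Omega)$. We set
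\[
 m_u(z,\psi)=(\cP_uz,\cP_u\psi)_{\Omega(u)},\qquad a_u(z,\psi)=\nu(\nabla\cP_uz,\nabla\cP_u\psi)_{\Omega(u)}.
\]
The Stokes operator $A(u)$ is the positive self-adjoint operator in $(H,m_u)$ associated with the form $a_u$ on $V$.

\begin{assumption}[Geometry and data]\label{ass:geo}
The maps $\chi_u$ are orientation-preserving $C^3$-diffeomorphisms of $\R^d$ that equal the identity in a fixed neighbourhood of $\overline{\Gamma_{out}}$, and $u\mapsto\chi_u\in C^3(\overline\Omega)$ is real analytic. The field $b\in C^\infty(\T;H^2(\Omega))$ is divergence-free and satisfies $\partial_nb=0$ on $\Gamma_{out}$. For every $u$, the domain of $A(u)$ is contained in $H^2(\Omega)$.
\end{assumption}

We write $v=\cP_u(w+b)$ with $w(t)\in V$, and from now on we regard the reaction term as a function $R(t,u,w)$.

\begin{lemma}[Transformed equations]\label{lem:trafo}
The domain $D$ of $A(u)$ does not depend on $u$. Problem~\eqref{coupled} takes the form
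\begin{equation}\label{sys}
 u'=\eps R(t,u,w),\qquad w'=F(t,u,w)+\eps\,\cN(t,u,w)R(t,u,w),
\end{equation}
with initial values $(u_0,w_0)$, where
\[
 F(t,u,w)=-A(u)w-B(u)(w+b,w+b)+f(t,u),\qquad \cN(t,u,w)=\cN_0(u)(w+b).
\]
Here $A(u):D\to H$ and $\cN_0(u):H^1\to\mathcal L(\R^m,H)$ are bounded and linear, $B(u)$ is bounded and bilinear from $H^2\times H^1$ and from $H^1\times H^2$ to $H$, and $f(t,u)\in H$ is smooth and periodic in $t$. All of them depend analytically on $u$.
\end{lemma}

\begin{proof}
Since $\cP_u$ is the identity near $\Gamma_{out}$, Green's formula gives
\begin{equation}\label{green}
 a_u(z,\psi)=-\nu(\Delta\cP_uz,\cP_u\psi)_{\Omega(u)}+\nu(\partial_nz,\psi)_{\Gamma_{out}},\qquad z\in H^2,\ \psi\in V.
\end{equation}
Hence the domain of $A(u)$ consists of those $w\in V\cap H^2$ for which the last term is an $L^2$-bounded functional of $\psi$. This condition does not involve $u$. We equip $D$ with the graph norm of $A(u_0)$, which controls both $\|w\|_{H^2}$ and the norm of that functional.

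Now test the momentum equation with $\cP_u\psi$ and represent each term with respect to $m_u$. The convection gives $B$, whose bounds follow from $H^2\subset L^\infty$ and $H^1\subset L^4$. The terms $-m_u(b',\psi)-a_u(b,\psi)$ give $f$, by~\eqref{green}. The derivative of $\cP_u$ with respect to $u$ is a differential operator of first order and gives $\cN_0$. After the change of variables, all coefficients are polynomials in $(\det\nabla\chi_u)^{-1}$ and in spatial derivatives of $\chi_u$ and $\partial_u\chi_u$ of order at most three. They are therefore analytic in $u$, and so is the inverse of the operator that represents $m_u$ on $H$.
\end{proof}

\subsection{Earlier approaches and error estimates}

Several authors have extended~\eqref{old}. Lautsch and Richter~\cite{LR} treat systems of ordinary differential equations and derive a posteriori estimates. Wang, Lin and Zhang~\cite{WLZ} bound the modelling error for the Stokes equations and allow a fractional growth law. Li, Wang, Liao and Lin~\cite{LWLL} give a first-order estimate for the time discretisation of the averaged Navier--Stokes problem, and they list the modelling error in the Navier--Stokes case as open. Closest to our setting is the thesis of Sonner~\cite{So}. It proves convergence of order $\eps$ for a slow equation coupled to a fluid equation on a growth-dependent domain, and it analyses the time-discrete limit problem. All these works approximate the leading-order averaged equation, so that their accuracy is at best of order $\eps$.

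Methods of higher order in $\eps$ are known for other problem classes. For dissipative systems whose fast variable relaxes to an equilibrium we refer to Jin and Li~\cite{JL} and to Chartier, Lemou and Tr\'emant~\cite{CLT}. For oscillatory problems there are envelope and stroboscopic methods~\cite{Pe,CCMS}, as well as methods that treat the two time scales as independent variables~\cite{Ro,CCLM}. We borrow the two-variable ansatz and its stroboscopic normalisation from this literature. The exponential estimate of Lemma~\ref{lem:manifold} is obtained by the technique of Neishtadt~\cite{Ne}, in the form known for slow manifolds~\cite{Ma,KW}. Our macro step is a Picard iteration with Chebyshev polynomials, which goes back to Clenshaw and Norton~\cite{CN}.

What we add is a scheme for the shear-coupled Navier--Stokes problem on a moving domain, together with an error analysis that is uniform in $\eps$, in both step sizes and in the order.

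\subsection{Outline of the corrected scheme}

Let $\tau=\eps t$ be the slow time and $\theta\in\T$ the phase of the inflow. We look for solutions of the form
\begin{equation}\label{ansatz}
 u(t)=x(\eps t)+\eps\,\xi(\eps t,t),\qquad w(t)=W(\eps t,t),
\end{equation}
where $Z=(\xi,W)$ is periodic in its second argument and $\xi(\tau,0)=0$. Then $u(t)=x(\eps t)$ at integer times. Given a parameter $x$ and a periodic source $\phi=(\phi_1,\phi_2)$, the \emph{micro problem} is to find a vector $q$ and a periodic function $Z$ with
\begin{equation}\label{micro}
 \partial_\theta W=F(\theta,x,W)+\phi_2,\qquad q+\partial_\theta\xi=R(\theta,x,W)+\phi_1,\qquad\xi(0)=0 .
\end{equation}
The first equation is the periodic Navier--Stokes problem on the frozen domain $\Omega(x)$ with a body force. The second is a quadrature. By the chain rule, \eqref{ansatz} solves~\eqref{sys} if, for every $\tau$, the pair $(q,Z)=(x'(\tau),Z(\tau))$ solves~\eqref{micro} with the source
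\begin{equation}\label{source}
 \phi=\Psi(x,Z)-\eps\,\partial_\tau Z,\qquad
 \Psi(x,Z)=\begin{pmatrix}R(\cdot,x+\eps\xi,W)-R(\cdot,x,W)\\ (F+\eps\cN R)(\cdot,x+\eps\xi,W)-F(\cdot,x,W)\end{pmatrix}.
\end{equation}
The scheme of~\cite{FR} corresponds to $\phi=0$. We start from this choice, solve~\eqref{micro} at $N$ points of a macro step, and update $\phi$ by differentiating the interpolating polynomial. After $2N$ such sweeps the error will be
\[
 \cO\big((C\eps K)^N+k^2+2^N\tol\big),
\]
apart from the contribution of the initial layer.

\section{Derivation and analysis of the effective equation}\label{sec:eff}

\subsection{Preliminaries}

\begin{assumption}[Reaction term]\label{ass:reac}
We have $R(t,u,w)=\mathcal R\big(u,\sigma(u)(w+b(t))\big)$, where $u\mapsto\sigma(u)\in\mathcal L(H^2,\R^l)$ and $\mathcal R:\mathcal U\times\R^l\to\R^m$ are real analytic. For compact $\mathcal U'\subset\mathcal U$, the function $\mathcal R$ and its first derivatives are bounded on $\mathcal U'\times\R^l$.
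\end{assumption}

Suppose that $w_x\in C(\T;D)$ solves the frozen problem $\partial_\theta w_x=F(\theta,x,w_x)$. The linearisation about $w_x$ is
\begin{equation}\label{lin}
 e'+\big(A(x)+L_x(t)\big)e=\psi,\qquad L_xe=B(x)(w_x+b,e)+B(x)(e,w_x+b),
\end{equation}
and $L_x(t):V\to H$ is bounded. Let $\cE=H^1(0,1;H)\cap L^2(0,1;D)\subset C([0,1];V)$, with the sum of these three norms. Testing with $A(x)e$ and applying Gronwall's lemma shows that~\eqref{lin} is uniquely solvable, with
\begin{equation}\label{maxreg}
 \|e\|_{\cE}\le C\big(\|e(0)\|_V+\|\psi\|_{L^2(0,1;H)}\big).
\end{equation}
For $\psi=0$ we define the monodromy operator $\Phi_x\in\mathcal L(V)$ by $\Phi_xe(0)=e(1)$.

\begin{assumption}[Stable periodic solutions]\label{ass:per}
On an open set $\mathcal U_0\subset\mathcal U$ there is a continuous family $x\mapsto w_x\in C(\T;D)$ of solutions to the frozen problem, and each $\Phi_x$ has spectral radius less than one. The averaged equation
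\begin{equation}\label{avg}
 \bar x'=g_0(\bar x)\coloneqq\int_0^1R(\theta,\bar x,w_{\bar x}(\theta))\,\mathrm d\theta,\qquad\bar x(0)=u_0,
\end{equation}
has a solution in $\mathcal U_0$ on an interval $[0,T']$.
\end{assumption}

Other periodic solutions may exist. Assumptions~\ref{ass:geo}, \ref{ass:reac} and~\ref{ass:per} are in force throughout Sections~\ref{sec:eff} and~\ref{sec:disc}, and we fix $0<T<T'$. We write $\cK=\bar x([0,T'])$ and denote by $\cK_r$ its open $r$-neighbourhood in $\C^m$. Spaces are complexified where necessary. Sources and micro solutions are measured in
\[
 \cY^s=H^s(\T;\C^m\times H),\qquad \cZ^s=H^s(\T;\C^m\times D)\subset\cY^s .
\]

\begin{remark}[Generic constants]
The positive constants $C$ and $c$ depend only on the objects in the three assumptions and on $T$. In particular, they are independent of $\eps$, of $w_0$ and of all parameters of the scheme, including its order $N$. We always take $\eps$ sufficiently small.
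\end{remark}

\subsection{Construction of the effective equation}

\begin{lemma}[Periodic solutions]\label{lem:per}
There is $r>0$ such that~\eqref{micro} has a solution $q=g(x,\phi)$, $Z=S(x,\phi)\in\cZ^3$ for all $x\in\cK_r$ and $\|\phi\|_{\cY^3}<r$. The maps $g$, $S$ and
\[
 Q(x,\phi)\coloneqq\eps^{-1}\Psi\big(x,S(x,\phi)\big)\in\cY^3
\]
are holomorphic and real for real data. Together with their first derivatives they are bounded by a constant $\Lambda\ge1$ that is independent of $\eps$. For $x\in\cK$ and $\phi=0$ we have $q=g_0(x)$ and $W=w_x$.
\end{lemma}

\begin{proof}
\emph{(i) The linear problem.} Fix $x_*\in\cK$ and abbreviate $A=A(x_*)$, $L=L_{x_*}$ and $w_*=w_{x_*}$. By the spectral theorem, for $\omega\in\R$,
\begin{equation}\label{res}
 \|(i\omega+A)^{-1}\|_{H\to D}+(1+|\omega|)^{1/2}\|(i\omega+A)^{-1}\|_{H\to V}+(1+|\omega|)\|(i\omega+A)^{-1}\|_{H\to H}\le C.
\end{equation}
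By Parseval's identity, $G=(\partial_\theta+A)^{-1}$ maps $H^s(\T;H)$ boundedly into $H^s(\T;D)$, $H^{s+1/2}(\T;V)$ and $H^{s+1}(\T;H)$. In particular, it is compact into $H^s(\T;V)$.

Suppose that $L:H^s(\T;V)\to H^s(\T;H)$ is bounded. Then $GL$ is compact on $H^s(\T;V)$. An element of the kernel of $I+GL$ is a periodic solution of~\eqref{lin} with $\psi=0$, and it vanishes because $1$ is not an eigenvalue of $\Phi_{x_*}$. So $I+GL$ is invertible on $H^s(\T;V)$. It is also invertible on $H^s(\T;D)$, because $GL$ maps the former space into the latter.

\emph{(ii) Regularity in time.} We use the parameter trick of Angenent~\cite{An}. Let $\cE_{per}$ be the space of periodic elements of $\cE$. The map $(a,x,w)\mapsto\partial_\theta w-F(\cdot+a,x,w)$ is smooth from $\R\times\mathcal U\times\cE_{per}$ to $L^2(\T;H)$. Its derivative with respect to $w$ at $(0,x_*,w_*)$ is invertible, by (i) with $s=0$. The translates $w_x(\cdot+a)$ form a continuous family of zeros. By the implicit function theorem this family is smooth in $(a,x)$. Differentiating in $a$ shows that $x\mapsto w_x$ is continuous into $H^s(\T;D)$ for every $s$. Hence (i) applies for every $s$, and by compactness the inverses are bounded uniformly in $x_*\in\cK$.

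\emph{(iii) The nonlinear problem.} The functions $F$, $\cN$ and $R$ are smooth in $\theta$ and extend holomorphically to a neighbourhood of the compact set $\{(x,w_x(\theta)):x\in\cK,\ \theta\in\T\}$ in $\C^m\times D$. For integers $s\ge1$, their superposition operators on $H^s(\T)$ are therefore holomorphic and bounded on balls of a fixed radius around $(x_*,w_*)$. The first equation in~\eqref{micro} is equivalent to
\begin{equation}\label{fix}
 \cF(x,\phi,W)\coloneqq W-G\big[F(\cdot,x,W)+AW+\phi_2\big]=0 .
\end{equation}
At $(x_*,0,w_*)$ we have $\cF=0$ and $\partial_W\cF=I+GL$. Consequently, for $(x,\phi)$ near $(x_*,0)$, the map $W\mapsto W-(I+GL)^{-1}\cF$ is a contraction of a ball around $w_*$ in $H^3(\T;D)$. All radii can be chosen independently of $x_*$. The fixed point is holomorphic in $(x,\phi)$ and real for real data. For small $r$, the solutions belonging to different $x_*$ agree where their domains overlap, by uniqueness and the uniform continuity of $x\mapsto w_x$.

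The pair $(q,\xi)$ is a bounded linear function of $R(\cdot,x,W)+\phi_1$. Finally, on a fixed neighbourhood of these solutions, $\Psi$ is bounded and holomorphic in $(\eps,x,Z)$ for small complex $\eps$, and it vanishes at $\eps=0$. So $\eps^{-1}\Psi$ is bounded there. Cauchy's estimate bounds the derivatives after $r$ has been decreased.
\end{proof}

In this notation, \eqref{micro} and~\eqref{source} become
\begin{equation}\label{twoscale}
 x'=g(x,\phi),\qquad\phi=\eps Q(x,\phi)-\eps\frac{\mathrm d}{\mathrm d\tau}S(x,\phi).
\end{equation}
A closed equation for $x$ results if $\phi=h(x)$, where $h$ is a fixed point of
\[
 (\cT h)(x)\coloneqq\eps Q(x,h(x))-\eps\,\mathrm D_x\big[S(x,h(x))\big]\,g(x,h(x)).
\]
The map $\cT$ loses a derivative, but it has a very accurate approximate fixed point.

\begin{lemma}[Approximate fixed point]\label{lem:manifold}
There is a holomorphic map $h:\cK_{r/2}\to\cY^3$, real for real arguments, such that
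\[
 \|h\|_{\cY^3}\le C\eps,\qquad\|\cT h-h\|_{\cY^3}\le e^{-c/\eps}\qquad\text{on }\cK_{r/2}.
\]
\end{lemma}

\begin{proof}
Let $\varrho=4\Lambda^2\eps$, and let $\|\cdot\|_j$ be the supremum norm on $\cK_{r-j\varrho}$. We set $h_0=0$ and $h_{j+1}=\cT h_j$. Assume that $\|h_j\|_j\le3\Lambda^2\eps$. Cauchy's estimate gives $\|\mathrm Dh_j\|_{j+1}\le1$, and therefore $\|\mathrm D_x[S(\cdot,h_j)]\|_{j+1}\le2\Lambda$. It follows that
\[
 \|h_{j+1}\|_{j+1}\le\eps\Lambda+2\eps\Lambda^2\le3\Lambda^2\eps,
\]
so the bound holds for all $j<r/\varrho$. Applying Cauchy's estimate to $S(\cdot,h_j)-S(\cdot,h_{j-1})$, we find
\[
 \|h_{j+1}-h_j\|_{j+1}\le\Big(\eps\Lambda+\frac{\eps\Lambda^2}{\varrho}+2\eps\Lambda^2\Big)\|h_j-h_{j-1}\|_j\le\frac12\|h_j-h_{j-1}\|_j .
\]
We take $h=h_j$ with $j=\lfloor r/(2\varrho)\rfloor-1$.
\end{proof}

The \emph{effective equation} is
\begin{equation}\label{eff}
 x'=g(x,h(x)).
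\end{equation}
Its right-hand side differs from the Lipschitz function $g(\cdot,0)$ by $\cO(\eps)$. Let $x^*$ be a real solution that is within $\cO(\eps)$ of $\bar x$ at one point. By Gronwall's lemma, $x^*$ exists on $[0,T']$ and stays within $\cO(\eps)$ of $\bar x$. Moreover, it extends holomorphically, with values in $\cK_{r/2}$, to the disc of radius $r_1=r/(4\Lambda)$ around each point of $[0,T']$. We set
\[
 \phi^*=h(x^*),\qquad Z^*=(\xi^*,W^*)=S(x^*,\phi^*).
\]
On these discs, $(x^*,\phi^*)$ solves~\eqref{twoscale} up to a defect of size $e^{-c/\eps}$ in the second equation.

Let $(u^*,w^*)$ be the functions given by~\eqref{ansatz}. The chain rule shows that
\begin{equation}\label{defect}
 (u^*)'=\eps R(t,u^*,w^*)+\eps d_1,\qquad (w^*)'=(F+\eps\cN R)(t,u^*,w^*)+d_2,
\end{equation}
where $(d_1,d_2)(t)=(h-\cT h)(x^*(\eps t))(t)$. Thus $|d_1|+\|d_2\|_H\le Ce^{-c/\eps}$.

\subsection{Analysis of the averaging error}

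We first compare solutions over a single period. This step does not use stability.

\begin{lemma}[One period]\label{lem:one}
Let $x\in\cK$, let $\delta$ be sufficiently small, and let $\eps\le\delta$. If $|u(0)-x|+\|w(0)-w_x(0)\|_V\le\delta$, then~\eqref{sys} has a unique solution in $H^1(0,1)\times\cE$.

Let $(\tilde u,\tilde w)$ satisfy $\|\tilde u-x\|_\infty+\|\tilde w-w_x\|_{\cE}\le\delta$ and equations of the form~\eqref{defect}, with $\|d_1\|_{L^2}+\|d_2\|_{L^2(H)}\le\zeta$. Put $e_u=u-\tilde u$, $e_w=w-\tilde w$ and $\Sigma=|e_u(0)|+\|e_w(0)\|_V+\zeta$. Then
\begin{gather}
 \|e_u-e_u(0)\|_\infty\le C\eps\Sigma,\qquad\|e_w\|_{\cE}\le C\Sigma,\label{one1}\\
 \|e_w(1)-\Phi_xe_w(0)\|_V\le C\delta\|e_w(0)\|_V+C\big(|e_u(0)|+\zeta\big).\label{one2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trafo}, the operators $A(u):\cE\to L^2(H)$ and $B(u):\cE\times\cE\to L^2(H)$ are bounded and Lipschitz continuous in $u\in L^\infty$. The function $R$ is bounded, and it is Lipschitz continuous from $L^\infty\times\cE$ to $L^2$ on bounded sets. For two pairs within distance $\cO(\delta)$ of $(x,w_x)$ we therefore have
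\begin{align}
 \|F(u,w)-F(\tilde u,\tilde w)+(A(x)+L_x)e_w\|_{L^2(H)}&\le C\delta\|e_w\|_{\cE}+C\|e_u\|_\infty,\label{rem1}\\
 \|R(u,w)-R(\tilde u,\tilde w)\|_{L^2}+\|(\cN R)(u,w)-(\cN R)(\tilde u,\tilde w)\|_{L^2(H)}&\le C\big(\|e_w\|_{\cE}+\|e_u\|_\infty\big).\label{rem2}
\end{align}

To prove existence, we map $(u,w)$ to $(\hat u,\hat w)$. Here $\hat u=u(0)+\eps\int_0^tR(u,w)$, and $\hat w-w_x$ solves~\eqref{lin} with the initial value $w(0)-w_x(0)$ and
\[
 \psi=F(\hat u,w)-F(x,w_x)+(A(x)+L_x)(w-w_x)+\eps(\cN R)(u,w).
\]
By~\eqref{maxreg}, \eqref{rem1} and~\eqref{rem2}, this map sends a ball of radius $C\delta$ around $(x,w_x)$ into itself and has Lipschitz constant $\cO(\delta)$. The same estimates hold on each subinterval $(0,t)$. By continuity in $t$, every solution therefore stays in this ball, which gives uniqueness.

For the comparison, \eqref{rem2} yields $\|e_u-e_u(0)\|_\infty\le C\eps(\|e_u\|_\infty+\|e_w\|_{\cE}+\zeta)$. Further, $e_w$ solves~\eqref{lin} with
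\[
 \|\psi\|_{L^2(H)}\le C\delta\|e_w\|_{\cE}+C(\|e_u\|_\infty+\zeta).
\]
Using~\eqref{maxreg} and absorbing the small terms, we obtain~\eqref{one1}. The left-hand side of~\eqref{one2} is at most $C\|\psi\|_{L^2(H)}$.
\end{proof}

The initial layer will be measured by
\[
 d_0\coloneqq\|w_0-w_{u_0}(0)\|_V+\eps .
\]

\begin{theorem}[Averaging error]\label{thm:avg}
There are $\delta_0,\mu>0$ with the following property. If $d_0\le\delta_0$, then~\eqref{sys} has a unique strong solution on $[0,T/\eps]$, and $|u(t)-\bar x(\eps t)|\le C\eps$. Let $t_0\in[0,T/\eps]$ be an integer, and let $x^*$ solve~\eqref{eff} with $x^*(\eps t_0)=u(t_0)$. Then, for $t_0\le t\le T/\eps$,
\begin{align*}
 |u(t)-u^*(t)|&\le C\big(e^{-c/\eps}+\eps d_0e^{-\mu t_0}\big),\\
 \|w(t)-w^*(t)\|_V&\le C\big(e^{-c/\eps}+\eps d_0e^{-\mu t_0}+d_0e^{-\mu t}\big).
\end{align*}
\end{theorem}

\begin{proof}
\emph{(i) Adapted norms.} By~\eqref{maxreg}, $\Phi_x$ depends continuously on $x$ in the operator norm. Compactness of $\cK$ gives $\|\Phi_x^j\|\le C\vartheta_0^j$ for all $x\in\cK$, with some $\vartheta_0<1$. Fix $\vartheta_0<\vartheta<\vartheta_1<\vartheta_2<1$. The norms
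\[
 |e|_x=\sum_{j\ge0}\vartheta^{-j}\|\Phi_x^je\|_V
\]
are uniformly equivalent to $\|e\|_V$ and satisfy $|\Phi_xe|_x\le\vartheta|e|_x$. Moreover, $|e|_{x'}/|e|_x\to1$ uniformly as $|x-x'|\to0$.

Let $x^*$ be a solution of~\eqref{eff} within $\cO(\eps)$ of $\bar x$. We set $x_n=\bar x(\eps n)$, $\zeta=Ce^{-c/\eps}$ and
\[
 \alpha_n=|u(n)-u^*(n)|,\qquad\beta_n=|w(n)-w^*(n)|_{x_n}.
\]
On $[n,n+1]$, the pair $(u^*,w^*)$ is within $\cO(\eps)$ of $(x_n,w_{x_n})$ in $L^\infty\times\cE$. We apply Lemma~\ref{lem:one} with $x=x_n$ and a fixed small $\delta$. As long as $\alpha_n+\beta_n$ is below a fixed threshold, the solution continues to time $n+1$, and
\begin{equation}\label{rec}
 |\alpha_{n+1}-\alpha_n|\le C_1\eps(\alpha_n+\beta_n+\zeta),\qquad\beta_{n+1}\le\vartheta_1\beta_n+C_1(\alpha_n+\zeta).
\end{equation}

\emph{(ii) Forward estimate.} The quantity $\gamma_n=\alpha_n+C_1(1-\vartheta_1)^{-1}\eps\beta_n$ satisfies $\gamma_{n+1}\le\gamma_n+C\eps(\gamma_n+\zeta)$. If $\alpha_{t_0}=0$, Gronwall's lemma and~\eqref{rec} give
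\begin{equation}\label{fwd}
 \alpha_n\le C(\eps\beta_{t_0}+\zeta),\qquad\beta_n\le\vartheta_1^{\,n-t_0}\beta_{t_0}+C(\eps\beta_{t_0}+\zeta),\qquad t_0\le n\le T/\eps+1 .
\end{equation}
We first take $t_0=0$ and $x^*(0)=u_0$, so that $\beta_0\le Cd_0$. If $\delta_0$ is small, \eqref{fwd} shows by induction that the threshold is never reached. This proves existence on $[0,T/\eps]$, as well as $|u(t)-\bar x(\eps t)|\le C\eps$.

\emph{(iii) Decay of the initial layer.} Now let $t_0$ be arbitrary and $x^*(\eps t_0)=u(t_0)$. By (ii), $x^*$ is within $\cO(\eps)$ of $\bar x$ on $[0,T']$. Hence~\eqref{rec} holds for all $0\le n\le T/\eps$, with $\beta_0\le Cd_0$ and $\alpha_{t_0}=0$. Let $\Theta=2C_1/(\vartheta_2-\vartheta_1)$, and consider the inequality
\begin{equation}\label{cone}
 \beta_n\le\Theta(\alpha_n+\zeta).
\end{equation}
If it holds for $n$, then~\eqref{rec} gives
\[
 \beta_{n+1}\le\vartheta_2\Theta(\alpha_n+\zeta),\qquad\alpha_{n+1}+\zeta\ge\big(1-C_1(1+\Theta)\eps\big)(\alpha_n+\zeta),
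\]
so it holds for $n+1$. If it fails for $n$, then $\beta_{n+1}\le\vartheta_2\beta_n$. Thus either~\eqref{cone} holds at $t_0$, or it fails for all $n\le t_0$. In both cases
\[
 \beta_{t_0}\le\Theta\zeta+\vartheta_2^{\,t_0}\beta_0 .
\]
Inserting this into~\eqref{fwd} proves the assertion at integer times, with $e^{-\mu}=\vartheta_2$. The remaining times are covered by~\eqref{one1}.
\end{proof}

\begin{remark}[Large initial perturbations]
It suffices that the frozen problem with parameter $u_0$ and initial value $w_0\in V$ has a global strong solution that converges to $w_{u_0}$ in $V$. Indeed, \eqref{maxreg} only requires $\|L(t)\|_{V\to H}\in L^2(0,1)$, so Lemma~\ref{lem:one} also holds around this solution. Hence there is an integer $t_1$, independent of small $\eps$, with $\|w(t_1)-w_{u_0}(0)\|_V\le\delta_0/2$ and $|u(t_1)-u_0|\le C\eps$. The above proof can be started at $t_1$. Theorem~\ref{thm:avg} and Theorem~\ref{thm:main} below then hold for $t_0\ge t_1$, with constants that depend on $w_0$.
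\end{remark}

\section{Time discretisation}\label{sec:disc}

\subsection{Multiscale schemes of arbitrary order}

On the fast scale we use the Crank--Nicolson method with $k=1/M$ and $\theta_l=lk$. For $l=1,\dots,M$ we require
\begin{equation}\label{cn}
\begin{aligned}
 \frac{W_l-W_{l-1}}k&=\frac{F_l+F_{l-1}}2,& F_l&=F(\theta_l,x,W_l)+\phi_2(\theta_l),& W_M&=W_0,\\
 q+\frac{\xi_l-\xi_{l-1}}k&=\frac{R_l+R_{l-1}}2,& R_l&=R(\theta_l,x,W_l)+\phi_1(\theta_l),&\xi_M&=\xi_0=0 .
\end{aligned}
\end{equation}
We identify grid functions with their trigonometric interpolants. The solution of~\eqref{cn} always means the one near the given branch $w_x$, which is provided by Lemma~\ref{lem:cn} below. We say that~\eqref{cn} is \emph{solved with tolerance} $\tol$ if the computed pair $(q,Z)$ differs from this solution by at most $\tol$ in $\R^m\times\cZ^1$.

The macro iteration starts at an integer time $t_0\ge0$, from an approximation $U_0$ of $u(t_0)$. One either takes $t_0=0$ and $U_0=u_0$, or resolves the first $t_0$ periods directly. For an integer $K$ let
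\[
 T_n=t_0+nK,\qquad I_n=[\eps T_n,\eps T_{n+1}],\qquad\Delta=\eps K .
\]
We denote by $\mathsf T_j$ the Chebyshev polynomials, transplanted from $s\in[-1,1]$ to $\tau\in I_n$. Let $\tau_1,\dots,\tau_N$ be the zeros of $\mathsf T_N$, and let $\cI$ be the interpolation at these points by polynomials of degree less than $N$.

\begin{algo}[Corrected temporal multiscale method]\label{algo}
For $n=0,1,\dots$ set $x^0\equiv U_n$ and $\phi^0\equiv0$ on $I_n$. Perform the following sweep for $i=1,\dots,2N$.
\begin{enumerate}
\item For $j=1,\dots,N$, solve~\eqref{cn} with tolerance $\tol$ for the data $x^{i-1}(\tau_j)$ and $\phi^{i-1}(\tau_j)$. Let $q^i$ and $Z^i=(\xi^i,W^i)$ be the polynomials in $\tau$ that interpolate the results.
\item Update the slow variable and the source by
\[
 x^i(\tau)=U_n+\int_{\eps T_n}^\tau q^i,\qquad\phi^i=\cI\Psi(x^{i-1},Z^i)-\eps\,\partial_\tau Z^i .
\]
\end{enumerate}
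Then set $U_{n+1}=x^{2N}(\eps T_{n+1})$ and, for $T_n\le t<T_{n+1}$,
\[
 u_K(t)=x^{2N}(\eps t)+\eps\,\xi^{2N}(\eps t,t),\qquad w_K(t)=W^{2N}(\eps t,t).
\]
\end{algo}

Only the values of $\phi^i$ at the points $(\tau_j,\theta_l)$ are needed. The $N$ micro problems of one sweep are independent of each other.

\subsection{Error analysis}

The accuracy of the discrete periodic problem is an assumption in~\cite{FR}. Here it follows from stability.

\begin{lemma}[Approximation of the periodic problem]\label{lem:cn}
Let $r$ and $k$ be sufficiently small. For $x\in\cK_r$ and $\|\phi\|_{\cY^1}<r$, problem~\eqref{cn} has a locally unique solution $q=g_k(x,\phi)$, $Z=S_k(x,\phi)\in\cZ^1$. The maps $g_k$, $S_k$ and $Q_k=\eps^{-1}\Psi(\cdot,S_k)\in\cY^1$ are holomorphic, real for real data, and bounded uniformly in $k$ and $\eps$. If $\|\phi\|_{\cY^3}<r$, then
\begin{equation}\label{k2}
 |g_k-g|+\|S_k-S\|_{\cZ^1}+\|Q_k-Q\|_{\cY^1}\le Ck^2\qquad\text{at }(x,\phi).
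\end{equation}
\end{lemma}

Decreasing $r$ affects only the constants in Section~\ref{sec:eff}, so we use the same $r$ throughout.

\begin{proof}
Let $\hat f^k_j$ be the discrete Fourier coefficients of $f$, and let $\Pi_kf=\sum_{|j|<M/2}\hat f_j^ke^{2\pi ij\theta}$. The aliasing formula $\hat f^k_j=\sum_l\hat f_{j+lM}$ and the Cauchy--Schwarz inequality give, also for functions with values in a Hilbert space,
\begin{equation}\label{alias}
 \|f-\Pi_kf\|_{H^a(\T)}\le Ck^{s-a}\|f\|_{H^s(\T)},\qquad0\le a\le s,\quad s\in\{1,3\}.
\end{equation}
In Fourier variables, the first line of~\eqref{cn} reads
\[
 i\omega_j\hat W^k_j=\hat F^k_j\quad\text{for }|j|<M/2,\qquad\omega_j=\tfrac2k\tan(\pi jk),
\]
together with $\hat W^k_{M/2}=0$ if $M$ is even. It is therefore equivalent to the equation $\cF_k=0$ that results from~\eqref{fix} when $G$ is replaced by
\[
 G_kf=\sum_{|j|<M/2}(i\omega_j+A)^{-1}\hat f_j^k\,e^{2\pi ij\theta}.
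\]
By~\eqref{res} and~\eqref{alias}, $G_k:H^1(\T;H)\to H^1(\T;D)$ is bounded uniformly in $k$.

For $0<|j|<M/2$ we have $|\omega_j-2\pi j|/|\omega_j|=1-\pi jk\cot(\pi jk)\le C(jk)^2$. By the resolvent identity and~\eqref{res}, the difference $(i\omega_j+A)^{-1}-(2\pi ij+A)^{-1}$ has norm at most $C(jk)^2$ from $H$ to $D$. From $H$ to $V$ its norm is at most $C(jk)^2|j|^{-1/2}\le Ck^{1/2}$. We write $G_k-G=(G_k-G\Pi_k)+G(\Pi_k-I)$. For the second term we use~\eqref{alias} with $(a,s)=(1,3)$ and with $(a,s)=(\frac12,1)$. This gives
\begin{equation}\label{Gk}
 \|G_k-G\|_{H^3(\T;H)\to H^1(\T;D)}\le Ck^2,\qquad\|G_k-G\|_{H^1(\T;H)\to H^1(\T;V)}\le Ck^{1/2}.
\end{equation}

By the second bound, $I+G_kL$ is uniformly invertible on $H^1(\T;V)$ for small $k$. As before, it is then uniformly invertible on $H^1(\T;D)$. By the first bound, $\cF_k(x_*,0,w_*)=\cO(k^2)$. Step (iii) in the proof of Lemma~\ref{lem:per} can now be repeated in $H^1(\T;D)$, with radii that do not depend on $k$.

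If $\|\phi\|_{\cY^3}<r$, the solution $W$ of~\eqref{fix} is bounded in $H^3(\T;D)$ and lies in the ball on which the discrete map is a contraction. By~\eqref{Gk}, $\cF_k(x,\phi,W)=\cO(k^2)$, so $W$ is within $Ck^2$ of the discrete solution.

The second line of~\eqref{cn} gives $q=\hat R_0^k$ and
\[
 \xi(\theta)=\sum_{0<|j|<M/2}(i\omega_j)^{-1}\hat R^k_j\,(e^{2\pi ij\theta}-1).
\]
The same estimates show that this linear map is uniformly bounded on $H^1(\T)$, and that it differs from its continuous counterpart by $\cO(k^2)$ as a map from $H^3(\T)$ to $H^1(\T)$. The statements on $Q_k$ follow because $\eps^{-1}\Psi$ is bounded and Lipschitz continuous on a fixed neighbourhood of the solutions in $\C^m\times\cZ^1$.
\end{proof}

In the maximum norm, differentiating a polynomial of degree $N$ costs a factor $N^2$. To obtain the full range $N\le cK$ we use other norms. For a function $f=\sum_{j\ge0}f_j\mathsf T_j$ on $I_n$ with values in a Banach space, and for $\rho\ge2$, let
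\[
 \tn f_\rho=\sum_{j\ge0}\rho^j\|f_j\| .
\]
These norms increase with $\rho$ and dominate the maximum norm.

\begin{lemma}[Estimates on one macro step]\label{lem:cheb}
Let $\rho\ge2$ and $1\le N\le K$.
\begin{enumerate}
\item[(a)] We have $\tn{\cI f}_\rho\le\tn f_\rho$ and
\[
 \tn{\textstyle\int_{\eps T_n}^\tau f}_\rho\le\Delta\rho\,\tn f_\rho,\qquad
 \eps\tn{(\cI f)'}_\rho\le\frac{6N}{K\rho}\tn{\cI f}_\rho,\qquad
 \tn{\cI f}_2\le2^{N+1}\max_j\|f(\tau_j)\| .
\]
\item[(b)] Let $\mathcal G$ be a holomorphic map between Banach spaces that is bounded on the ball of radius $r/2$ around a point $P^0$. Then $f\mapsto\mathcal G\circ f$ is bounded and Lipschitz continuous with respect to $\tn\cdot_\rho$ on the set $\tn{f-P^0}_\rho\le r_2\coloneqq r/12$. The constants depend only on $r$ and on the bound for $\mathcal G$.
\item[(c)] Let $f$ be holomorphic and bounded by $\Lambda_f$ on the disc of radius $r_1\ge2\Delta$ around the midpoint of $I_n$. Then $\tn f_2\le2\Lambda_f$ and
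\[
 \tn{f-\cI f}_2+\eps\tn{(f-\cI f)'}_2\le C\Lambda_f(\Delta/r_1)^N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At the nodes, $\mathsf T_j$ either vanishes or coincides with $\pm\mathsf T_i$ for some $i\le\min(j,N-1)$. This proves the first bound. For $j\ge2$, a primitive of $\mathsf T_j$ with respect to $s$ is $\frac{\mathsf T_{j+1}}{2(j+1)}-\frac{\mathsf T_{j-1}}{2(j-1)}$. Hence $\tn{\int_{-1}^s\mathsf T_j}_\rho\le2\rho^{j+1}$, and the same is true for $j=0,1$. Next, $\partial_s\mathsf T_j=2j(\mathsf T_{j-1}+\mathsf T_{j-3}+\cdots)$, where a term $\mathsf T_0$ is halved. So $\tn{\partial_s\mathsf T_j}_\rho\le3j\rho^{j-1}$. The second and third bounds follow from $\mathrm d\tau=\frac\Delta2\mathrm ds$. By discrete orthogonality, each coefficient of $\cI f$ has norm at most $2\max_j\|f(\tau_j)\|$, which gives the last bound.

(b) Since $2\mathsf T_i\mathsf T_j=\mathsf T_{i+j}+\mathsf T_{|i-j|}$, a bounded multilinear map acts on these spaces with no increase of its norm. By Cauchy's estimate and polarisation, the $j$-th Taylor coefficient of $\mathcal G$ at $P^0$ is a symmetric $j$-linear map of norm at most $(2e/r)^j\sup\|\mathcal G\|$. As $2er_2/r<\frac12$, the Taylor series and its derivative converge uniformly on the stated set.

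(c) In the expansion $f=\sum_jc_js^j$ we have $\|c_j\|\le\Lambda_f(\Delta/2r_1)^j$, and $\tn{s^j}_2\le2^j$. This gives the bound for $\tn f_2$. The tail $\tilde f=\sum_{j\ge N}c_js^j$ satisfies
\[
 \tn{\tilde f}_2\le2\Lambda_f(\Delta/r_1)^N,\qquad\tn{\partial_s\tilde f}_2\le2N\Lambda_f(\Delta/r_1)^N .
\]
Now use $f-\cI f=\tilde f-\cI\tilde f$, part (a), and $\eps\partial_\tau=\frac2K\partial_s$.
\end{proof}

We can now compare the algorithm with the solution of the Navier--Stokes system.

\begin{theorem}[A priori estimate for the corrected scheme]\label{thm:main}
Let Assumptions~\ref{ass:geo}, \ref{ass:reac} and~\ref{ass:per} hold. There are positive constants $C$, $C_0$, $c_0$ and $\mu$, with $C_0c_0\le e^{-1}$, such that the following is true. Let $N\ge1$, let $t_0\in[0,T/\eps]$ be an integer, and suppose that
\[
 C_0N\le K\le\frac{c_0}{\eps},\qquad\max\big\{k,\ 2^N\tol,\ d_0,\ |U_0-u(t_0)|\big\}\le c_0 .
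\]
Then Algorithm~\ref{algo} is well defined, and for all $t_0\le t\le T/\eps$
\begin{align}
 |u(t)-u_K(t)|&\le C\big((C_0\eps K)^N+k^2+2^N\tol+\eta_0\big),\label{mainu}\\
 \|w(t)-w_K(t)\|_{H^1(\Omega)}&\le C\big((C_0\eps K)^N+k^2+2^N\tol+\eta_0+d_0e^{-\mu t}\big).\label{mainw}
\end{align}
Here $\eta_0=|U_0-u(t_0)|+\eps d_0e^{-\mu t_0}$ is the start-up error.
\end{theorem}

\begin{proof}
We choose $C_0\ge1$ large and then $c_0\le T'-T$ small. Let $x^*$ be as in Theorem~\ref{thm:avg}, and put
\[
 P^*=(x^*,\phi^*),\qquad E_n=U_n-x^*(\eps T_n),\qquad\eta=(C_0\Delta)^N+k^2+2^N\tol+e^{-c/\eps}.
\]
Note that $\eta$ is small if $c_0$ is. We consider a step with $T_n\le T/\eps$ and assume inductively that $|E_n|\le r_2/2$. In particular, $U_n\in\cK_{r/2}$. Pairs $P=(x,\phi)$ take values in $\C^m\times\cY^1$, equipped with the sum norm, and we write $P^0=(U_n,0)$.

\emph{(i) Contraction.} If the micro problems are solved exactly, one sweep is the map
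\[
 \cM P=\Big(U_n+\int_{\eps T_n}^\tau\cI g_k(P),\ \ \eps\,\cI Q_k(P)-\eps\big(\cI S_k(P)\big)'\Big).
\]
By Lemmas~\ref{lem:cn} and~\ref{lem:cheb}(a),(b), and since $\eps\le\Delta$, the map $\cM$ is Lipschitz continuous on the ball $\tn{P-P^0}_\rho\le r_2$, with constant
\[
 \kappa(\rho)=C_2\Big(\Delta\rho+\frac N{K\rho}\Big).
\]
Since $S_k(P^0)$ does not depend on $\tau$, we have $\tn{\cM P^0-P^0}_\rho\le C\Delta\rho$. We take $C_2$ so large that this is at most $\kappa(\rho)r_2/2$. Whenever $\kappa(\rho)\le\frac12$, the map $\cM$ therefore has a unique fixed point $P^\infty$ in the ball, and
\[
 \tn{\cM^iP^0-P^0}_\rho\le r_2/2,\qquad\tn{\cM^iP^0-P^\infty}_\rho\le r_2\,\kappa(\rho)^{i+1}.
\]
We use this for two values of $\rho$. The hypotheses give $\kappa(2)\le\frac12$ and $\kappa(\Delta^{-1/2})\le2C_2\Delta^{1/2}\le\frac12$. The two fixed points coincide, because the second ball is contained in the first. The second choice of $\rho$ yields
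\begin{equation}\label{s1}
 \tn{\cM^{2N-1}P^0-P^\infty}_2\le r_2(4C_2^2\Delta)^N\le C\eta .
\end{equation}

\emph{(ii) Inexact micro solutions.} Let $P^i=(x^i,\phi^i)$ be the computed iterates. By Lemma~\ref{lem:cheb}(a) and the Lipschitz continuity of $\Psi$, we have $\tn{P^i-\cM P^{i-1}}_2\le C2^N\tol$. Since $\kappa(2)\le\frac12$, induction on $i$ gives
\begin{equation}\label{s2}
 \tn{P^i-\cM^iP^0}_2\le C2^N\tol\le r_2/2 .
\end{equation}
The iterates thus stay in the ball, and all micro problems are solvable.

\emph{(iii) Consistency.} The function $P^*$ is holomorphic on the disc of radius $r_1$ around the midpoint of $I_n$. On this disc $\|\phi^*\|_{\cY^3}\le C\eps$, and~\eqref{k2} holds at $P^*(\tau)$. Hence $\tn{P^*-P^0}_2\le|E_n|+C\Delta\le r_2$. We write
\[
 \cI S_k(P^*)-S(P^*)=\cI\big[S_k(P^*)-S(P^*)\big]+\big[\cI S(P^*)-S(P^*)\big].
\]
Lemma~\ref{lem:cheb}(a),(c) bounds the first term by $Ck^2$ and the second by $C(\Delta/r_1)^N$. The same bounds hold for $\eps$ times their derivatives, and for $g$ and $Q$ in place of $S$. Since $P^*$ solves~\eqref{twoscale} up to a defect $e^{-c/\eps}$ on the disc, we obtain $\tn{\cM P^*-P^*}_2\le|E_n|+C\eta$. By contraction,
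\begin{equation}\label{s3}
 \tn{P^\infty-P^*}_2\le2|E_n|+C\eta .
\end{equation}

\emph{(iv) Accumulation.} From~\eqref{s1}--\eqref{s3} we get $\tn{P^{2N-1}-P^*}_2\le C(|E_n|+\eta)$. The results of the last sweep therefore satisfy
\begin{equation}\label{s4}
 \tn{q^{2N}-(x^*)'}_2+\tn{Z^{2N}-Z^*}_2\le C(|E_n|+\eta),
\end{equation}
where $Z^{2N}-Z^*$ is measured in $\cZ^1$. Integration over $I_n$ gives
\[
 \max_{I_n}|x^{2N}-x^*|\le(1+C\Delta)|E_n|+C\Delta\eta,
\]
and in particular this bounds $|E_{n+1}|$. As $n\Delta\le T$, Gronwall's lemma yields $|E_n|\le C(|E_0|+\eta)$. For small $c_0$ this closes the induction. Together with~\eqref{s4} and the embedding $H^1(\T)\subset C(\T)$, it shows that
\[
 |u_K(t)-u^*(t)|+\|w_K(t)-w^*(t)\|_V\le C\big(|U_0-u(t_0)|+\eta\big).
\]
We add the estimates of Theorem~\ref{thm:avg}.

It remains to remove the term $e^{-c/\eps}$. We have $C_0\Delta\le1$, $N\le\Delta/\eps$ and $\Delta\log\frac1{C_0\Delta}\le\frac1{eC_0}$. Therefore
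\[
 (C_0\Delta)^N\ge(C_0\Delta)^{\Delta/\eps}\ge\exp\Big(-\frac1{eC_0\eps}\Big)\ge e^{-c/\eps},
\]
provided that $C_0\ge1/(ec)$.
\end{proof}

\subsection{Consequences for accuracy and cost}

The analysis in~\cite{FR} starts on the periodic solution, that is, $w_0=w_{u_0}(0)$. In this case $d_0=\eps$. The choice $t_0=0$, $U_0=u_0$ gives $\eta_0=\eps^2$, so a second-order method needs no start-up phase.

\begin{corollary}[Second order without modelling error]
Let $w_0=w_{u_0}(0)$, $t_0=0$, $U_0=u_0$ and $N=2$. Under the conditions of Theorem~\ref{thm:main},
\[
 \max_{0\le t\le T/\eps}|u(t)-u_K(t)|\le C\big(\eps^2K^2+k^2+\tol\big).
\]
Each macro step requires eight micro problems.
\end{corollary}

\begin{corollary}[Cost]
Let $d_0\le c_0$, and let $\delta\ge e^{-c/\eps}$ be sufficiently small. Suppose that the first $t_0=\lceil\mu^{-1}\log(1/\delta)\rceil$ periods are resolved in such a way that $|U_0-u(t_0)|\le\delta$. Then Algorithm~\ref{algo} approximates $u$ and $w$ on $[t_0,T/\eps]$ with error at most $C\delta$ by means of $\cO(\log^2(1/\delta))$ micro problems. They are arranged in $\cO(\log(1/\delta))$ parallel sweeps.
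\end{corollary}

\begin{proof}
Take $K=\lfloor c_0/\eps\rfloor$, $N=\lceil\log(1/\delta)\rceil$, $k\le\delta^{1/2}$ and $\tol=\delta^2$. If $c$ is small, then $C_0N\le K$ and $t_0\le T/\eps$. The number of macro steps is bounded, and $(C_0\eps K)^N\le e^{-N}\le\delta$.
\end{proof}

For $\delta<e^{-c/\eps}$, the whole interval $[0,T/\eps]$ contains only $\cO(\log(1/\delta))$ periods and can be resolved directly. The count $\cO(\log^2(1/\delta))$ thus holds in the entire range of accuracies.

As a by-product we obtain~\eqref{old} for the uncorrected scheme applied to the Navier--Stokes equations. The closest earlier result of this kind is in~\cite{So}.

\begin{corollary}[The uncorrected scheme]
Let $\eps K$, $k$, $\tol$ and $d_0$ be sufficiently small, and let $T_n=nK$. Let $q_n$ be computed from~\eqref{cn} with $x=U_n$ and $\phi=0$, with an error of at most $\tol$. Set $U_0=u_0$, $U_1=U_0+\eps Kq_0$ and $U_{n+1}=U_n+\frac{\eps K}2(3q_n-q_{n-1})$. Then~\eqref{old} holds for $T_n\le T/\eps$.
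\end{corollary}

\begin{proof}
By~\eqref{k2}, this is the two-step Adams--Bashforth method with step $\eps K$ for the smooth equation $\bar x'=g(\bar x,0)$, whose right-hand side is evaluated with error $\cO(k^2+\tol)$. The standard convergence theorem gives $|U_n-\bar x(\eps T_n)|\le C(\eps^2K^2+k^2+\tol)$. By Theorem~\ref{thm:avg}, $|u(T_n)-\bar x(\eps T_n)|\le C\eps$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The plaque formation problem}

The configuration of~\cite{FR} is given by $\Omega=(-5,10)\times(-1.5,1.5)$, with the outflow at $y_1=10$, and by
\[
 \chi_u(y)=\Big(y_1,\ \Big(1-\frac{u\gamma(y_1)}{1.5}\Big)y_2\Big),\qquad b=25\sin^2(\pi t)\Big(1-\frac{y_2^2}{1.5^2}\Big)e_1,\qquad\gamma(y_1)=e^{-y_1^2}.
\]
We make one modification. We cut $\gamma$ off smoothly in the region $|y_1|>4.5$, where it is smaller than $2\cdot10^{-9}$, so that it vanishes near both ends of the channel. We take $\mathcal U=(-1,1.5)$.

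Only the $H^2$-regularity in Assumption~\ref{ass:geo} needs comment. It is a local property, and it is classical in the interior and at smooth Dirichlet boundaries. Kellogg and Osborn~\cite{KO} prove that the Stokes solution with an $L^2$ force lies in $H^2\times H^1$ at convex corners between straight Dirichlet sides. This covers the inflow. Bene\v s and Ku\v cera~\cite[Appendix~A]{BK} prove the same in plane domains where a flat do-nothing boundary meets a straight wall at a right angle. This covers the outflow.

The functional $\sigma$ in~\eqref{reaction} is bounded on $H^2$ by the trace theorem. It is analytic in $u$, because the normal and the surface element are analytic functions of $\nabla\chi_u$. So Assumption~\ref{ass:reac} holds as well, and Theorem~\ref{thm:main} applies as long as the pulsating flow is linearly stable. In the same way, the theorem applies to smooth three-dimensional domains with Dirichlet conditions.

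\subsection{Significance of the stability assumption}

For $b=0$ we have $w_x=0$ and $\Phi_x=e^{-A(x)}$. By the implicit function theorem, a stable branch therefore exists over any relatively compact parameter set if $b$ is small.

Smallness is not necessary. Let $\Omega$ be the unit disc, $\chi_u=(1-u)\,\mathrm{id}$ and $b=(s_0+s_1\sin2\pi t)\,y^\perp$. The periodic Stokes solution is azimuthal, so its convection term is a gradient and it also solves the Navier--Stokes equations. It is a rigid rotation plus a field of size $\cO(s_1)$ that does not depend on $s_0$. Only the symmetric gradient of the flow enters the energy identity for~\eqref{lin}. Hence the flow is stable for small $s_1$ and every $s_0$, that is, at arbitrarily large Reynolds numbers.

Stability is necessary for the decay of the velocity error. By Theorem~\ref{thm:avg}, the solution satisfies
\begin{equation}\label{nec}
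 \limsup_{\eps\to0}\|w(n)-w_{u_0}(0)\|_V\le Ce^{-\mu n}\|w_0-w_{u_0}(0)\|_V,\qquad n=1,2,\dots,
\end{equation}
for all $w_0$ near $w_{u_0}(0)$. The converse also holds.

\begin{proposition}[Necessity of stability]
Let Assumptions~\ref{ass:geo} and~\ref{ass:reac} hold, and let $w_{u_0}\in C(\T;D)$ solve the frozen problem. If~\eqref{nec} holds for all $w_0$ near $w_{u_0}(0)$, then the spectral radius of $\Phi_{u_0}$ is at most $e^{-\mu}$.
\end{proposition}

\begin{proof}
Let $e_0=w_0-w_{u_0}(0)$. We apply the existence part of Lemma~\ref{lem:one} on $n$ consecutive periods, and use~\eqref{rem1} with $(\tilde u,\tilde w)=(u_0,w_{u_0})$. For small $e_0$ and $\eps$ this gives
\[
 \|w(n)-w_{u_0}(0)-\Phi_{u_0}^ne_0\|_V\le C_n\big(\|e_0\|_V^2+\eps\big).
\]
Letting $\eps\to0$ and then scaling $e_0$ to zero, we find $\|\Phi_{u_0}^n\|\le Ce^{-\mu n}$ for all $n$.
\end{proof}

Our last result concerns the scalar model of~\cite{FR}. It shows that the term $\eps$ in~\eqref{old} is sharp, so that a correction is needed to go beyond it. It also shows that existence and uniqueness of periodic solutions, without stability, do not suffice even for the slow variable.

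\begin{proposition}[Lower bounds]
Consider
\[
 u'=\frac{\eps}{(1+u)(1+v^2)},\qquad v'+\lambda(u)v=1,\qquad u(0)=0,\quad v(0)=1/\lambda(0),
\]
with $\lambda(u)=\pm(1+u)$. For both signs, the frozen problem has the unique periodic solution $1/\lambda(x)$, and the averaged equation is the same. For the positive sign, $\bar x(1)-u(1/\eps)\ge c\eps$. For the negative sign, $\bar x(1)-u(1/\eps)\ge c$.
\end{proposition}

\begin{proof}
We have $g_0(x)=(1+x)/(1+(1+x)^2)$, and $0\le u\le1$ on $[0,1/\eps]$. The function $e=\pm(v-1/\lambda(u))$ satisfies
\[
 e'+\lambda(u)e=\frac{u'}{(1+u)^2},\qquad e(0)=0 .
\]
Thus $e\ge0$ and $|v|=(1+u)^{-1}+e$.

For the positive sign, $0<v\le1$, so $u'\ge\eps/4$ and $e\ge c\eps$ for $t\ge1$. It follows that $u'\le\eps g_0(u)$ for all $t$, and that $u'\le\eps(1-c\eps)g_0(u)$ for $t\ge1$. Separation of variables gives
\[
 \int_0^{u(1/\eps)}\frac{\mathrm dx}{g_0(x)}\le1-c\eps=\int_0^{\bar x(1)}\frac{\mathrm dx}{g_0(x)}-c\eps,
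\]
which proves the first claim.

For the negative sign, $v$ is bounded on $[0,1]$, so $e(1)\ge c\eps$. Since $e'\ge e$, we get $|v(t)|\ge c\eps\exp(t)$ for $t\ge1$. Hence $u(1/\eps)\le C\eps\log(1/\eps)$, whereas $\bar x(1)$ is a positive constant.
\end{proof}

\section{Conclusion}

Time-periodic flows on frozen domains are enough to approximate the coupled Navier--Stokes growth problem to any order. The modelling error of the original method comes from omitting the source term~\eqref{source}, and this term can be computed from the periodic solutions themselves. The resulting estimate covers the concentration and the velocity. It holds uniformly in $\eps$ and in the order, at every Reynolds number at which the periodic flows are linearly stable.

Some questions are left open. Like~\eqref{old}, our estimate concerns the discretisation in time only. The errors of the start-up computation and of the algebraic solver enter as given quantities. The constants deteriorate near a loss of stability, and we have not checked stability for the particular parameters used in the experiments of~\cite{FR}, nor tested the corrected scheme numerically. Finally, we do not know whether the number $\cO(\log^2(1/\delta))$ of micro problems is optimal.

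\end{document}
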